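# The quantum chromatic number equals the projective rank up to a logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finite graph satisfies ξ_f ≤ χ_q ≤ C ξ_f log(2ξ_f), where χ_q is the quantum chromatic number, ξ_f is the projective rank and C is an absolute constant. In particular, χ_q is bounded by a function of the fractional chromatic number, and the Lovász–Kneser theorem fails for entangled players. We identify ξ_f exactly as the amortised quantum chromatic number. We also show that fine Borsuk graphs of every dimension n ≥ 2 have quantum chromatic number exactly 4. The method adapts the Tikuisis–Winter dimension reduction for C\*-bundles.

## 1. Introduction

Hilbert spaces are nonzero and finite-dimensional. Graphs are simple and, apart from Borsuk graphs, finite. A *PVM* is a finite family of projections with sum 1.

A *quantum c-colouring* of G assigns to each vertex x a PVM (P_x^1, …, P_x^c) on a common Hilbert space, with P_x^i P_y^i = 0 whenever x ∼ y. The least such c is the *quantum chromatic number* χ_q(G). It is the number of colours that two entangled players need to win the colouring game with certainty [CMNSW].

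A *d/k-representation* of G assigns to each vertex a rank-k projection p_x ∈ M_d(ℂ), with p_x p_y = 0 whenever x ∼ y. The *projective rank* ξ_f(G) is the infimum of d/k. Mančinska and Roberson [MR] introduced it and showed that

$$\vartheta(\overline G)\le \xi_f(G)\le \min\{\chi_q(G),\ \chi_f(G)\},$$

where ϑ is the Lovász number and χ_f is the fractional chromatic number.

The classical chromatic number χ is not bounded by any function of χ_f. The Kneser graph KG(a,b), for a ≥ 2b, has χ_f = a/b, but χ = a − 2b + 2 by Lovász's theorem [Lo78]. We settle the corresponding quantum problem: *is χ_q bounded by a function of ξ_f, or even of χ_f?*

### Previous results

The known general upper bounds for χ_q come from representations by vectors. Cameron et al. [CMNSW] bound χ_q by the dimension of an orthogonal representation with unimodular entries. Lalonde [La] proved that a real orthogonal representation in dimension d gives χ_q ≤ d + O(d^{0.53}). These bounds cannot answer the question, because the orthogonal rank of KG(a,b) is of order a − 2b + 2 [Ha].

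For Kneser graphs with b = 2, entanglement does not help: χ_q(KG(a,2)) = a − 2 [WED].

Ciardo and Mottet [CM], completing a programme of Ciardo [Ci], recently constructed graphs with χ_q = 3 and arbitrarily large χ. Their graphs come from reductions through d-to-1 games.

To our knowledge, no bound on χ_q in terms of ξ_f or χ_f alone was known. Nor was it known whether χ_q(KG(3b,b)) is bounded.

### New results

**Theorem A.** *There is an absolute constant C such that every graph G satisfies*

$$\xi_f(G)\ \le\ \chi_q(G)\ \le\ C\,\xi_f(G)\log\big(2\xi_f(G)\big).$$

The upper bound is the new part. It shows that a class of graphs has bounded quantum chromatic number if and only if it has bounded projective rank. We do not know whether the logarithm can be removed.

**Corollary B.** *Every graph satisfies χ_q ≤ C χ_f log(2χ_f). For a ≥ 2b,*

$$\frac ab\ \le\ \chi_q(KG(a,b))\ \le\ C\,\frac ab\,\log\frac{2a}{b}.$$

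*In particular χ_q(KG(3b,b)) is bounded, whereas χ(KG(3b,b)) = b + 2.*

Let χ\* be the entangled chromatic number of zero-error source coding [BBLPS], whose definition is recalled in Section 5. Let G^{∨n} be the n-th OR-power of G, in which two tuples are adjacent if they are adjacent in some coordinate.

**Corollary C.** *Every graph satisfies χ\* ≤ χ_q ≤ C χ\* log(2χ\*), and*

$$\lim_{n\to\infty}\chi_q(G^{\vee n})^{1/n}=\lim_{n\to\infty}\chi^*(G^{\vee n})^{1/n}=\xi_f(G).$$

This is the quantum counterpart of the McEliece–Posner formula lim χ(G^{∨n})^{1/n} = χ_f(G) [MP].

For 0 < δ < 1, the *Borsuk graph* B(n,δ) has vertex set Sⁿ, with x ∼ y when |x + y| < δ. The Borsuk–Ulam theorem gives χ(B(n,δ)) ≥ n + 2 [EH]. For these graphs we find the exact quantum value.

**Theorem D.** *For every n ≥ 2 and all sufficiently small δ, we have χ_q(B(n,δ)) = 4. A Hilbert space of dimension 4^{n−2} suffices.*

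### The method

Tikuisis and Winter [TW] construct arbitrarily fine 3-colourable approximate partitions of unity in C(X) ⊗ 𝒵, whatever the dimension of X. They first exhaust the unit by orthogonal elements, up to a hole of small trace. They then fill the hole with a construction that lives in the Cuntz algebra 𝒪₂ [KR]. Quasidiagonality of the cone over 𝒪₂ brings that construction into matrices.

We follow this plan. An elementary colouring leaves a hole of small trace, and the small trace gives us room to fill it (Section 4). The filling overflows, and a shift on a Fock space absorbs the overflow.

Colourings require exact relations, so we cannot use quasidiagonality to return to matrices. We instead close the shift into a finite cycle (Lemma 2.1). The use there of two interlaced families of blocks is borrowed from the treatment of Cuntz algebras in [WZ]. Throughout, the size of the graph affects the dimension of the Hilbert space but not the number of colours.

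## 2. Partial colourings and the closing lemma

A *partial c-colouring* of G on H is a family of positive operators E_x^1, …, E_x^c such that

$$E_x:=\sum_iE_x^i\le1,\qquad E_x^iE_y^i=0\quad(x\sim y).$$

We use three terms.

- Its *hole* at x is 1 − E_x.
- It is *sharp* if every E_x^i is a projection. For fixed x these projections are then mutually orthogonal.
- It *covers* a subspace W if every E_x acts as the identity on W. The subspace W must not depend on x.

Given partial colourings E on H and F on H′, their *concatenation* consists of the operators

$$E_x^i\otimes1\quad\text{and}\quad(1-E_x)\otimes F_x^j$$

on H ⊗ H′. This is a partial colouring with hole (1 − E_x) ⊗ (1 − F_x). The numbers of colours add, and it is sharp if E and F are.

A d/k-representation is a sharp partial 1-colouring. With r = d/k, its t-fold concatenation is a sharp partial t-colouring whose holes have normalised trace

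$$(1-1/r)^t\le e^{-t/r}.\tag{1}$$

**Lemma 2.1 (closing lemma).** *Suppose that G has a sharp partial c-colouring on H covering a subspace W with dim W ≥ ½ dim H. Then χ_q(G) ≤ 2c + 2.*

*Proof.* Add to H a summand on which all the operators vanish, so that dim H = 2 dim W. Identify H with ℂ² ⊗ W so that the covered subspace is e₀ ⊗ W. The given projections P_x^i then satisfy

$$\sum_iP_x^i=e_{00}\otimes1+e_{11}\otimes J_x$$

for some projection J_x on W, the overflow.

Choose an even N ≥ 2 and a list (y_l), indexed by l ∈ ℤ/N, that contains every vertex. For each l define a sharp partial colouring with colours 0, …, c as follows.

- If x ≠ y_l, put P_{x,l}^0 = 0, P_{x,l}^i = P_x^i for i ≥ 1, and J_{x,l} = J_x.
- If x = y_l, put P_{x,l}^0 = e₀₀ ⊗ 1, P_{x,l}^i = 0 for i ≥ 1, and J_{x,l} = 0.

Only one vertex uses colour 0, so this is a partial colouring. In both cases

$$\sum_{i=0}^cP_{x,l}^i=e_{00}\otimes1+e_{11}\otimes J_{x,l}.$$

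Let L be the tensor product of N copies of W, indexed by ℤ/N. Write Ĵ_{x,l} for J_{x,l} acting on the l-th factor. For each vertex x fix an index s with y_s = x. Put X_{x,s+1} = 1, and for l = s+1, …, s+N−1 define

$$X_{x,l+1}=1-\hat J_{x,l}X_{x,l}.\tag{2}$$

By induction, for s+1 ≤ l ≤ s+N, the operator X_{x,l} is a projection acting only on the factors s+1, …, l−1. In particular it acts trivially on factor l. Since J_{x,s} = 0, equation (2) also holds for l = s. It therefore holds for every l ∈ ℤ/N.

Now work on ℓ²(ℤ/N) ⊗ L. For each l, identify

$$\operatorname{span}(e_l,e_{l+1})\otimes L\ \cong\ (\mathbb C^2\otimes W)\otimes W^{\otimes(N-1)},$$

by sending e_l, e_{l+1} to e₀, e₁ and singling out the l-th factor of L. Let Q_{x,l}^i be the projection P_{x,l}^i ⊗ X_{x,l} on this subspace, extended by zero.

The identification does not depend on x. Hence for x ∼ y,

$$Q_{x,l}^iQ_{y,l}^i=P_{x,l}^iP_{y,l}^i\otimes X_{x,l}X_{y,l}=0.\tag{3}$$

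By (2), we also have

$$\sum_{l}\sum_iQ_{x,l}^i=\sum_l\Big(e_{ll}\otimes X_{x,l}+e_{l+1,l+1}\otimes\hat J_{x,l}X_{x,l}\Big)=1.\tag{4}$$

For 0 ≤ i ≤ c and ε ∈ {0,1}, put

$$Q_x^{(i,\varepsilon)}=\sum_{l\equiv\varepsilon\ (\mathrm{mod}\ 2)}Q_{x,l}^i.$$

Distinct indices l of the same parity give orthogonal subspaces span(e_l, e_{l+1}) ⊗ L. So these sums are projections, and by (3) and (4) they form a quantum (2c+2)-colouring. ∎

**Remark.** The lemma already gives a quantum analogue of Lovász's covering bound [Lo75]:

$$\chi_q(G)\le2\,\xi_f(G)\ln(2|V(G)|)+4.$$

Take t = ⌊ξ_f ln(2|V(G)|)⌋ + 1 and r close to ξ_f in (1). The holes together span at most half of the space, and the orthogonal complement of their span is covered. The next two sections remove the dependence on |V(G)|.

## 3. An unsharp colouring that covers three quarters of the space

In Sections 3 and 4, r ≥ 9 is an integer and G has a d/k-representation (p_x) with d = rk. Put m = 9r.

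We use one standard estimate [DS, Theorem II.13]. Consider an a × b matrix with independent standard real Gaussian entries, where a ≥ b. With probability at least 1 − 2e^{−u²/2}, all b of its singular values lie in [√a − √b − u, √a + √b + u].

**Lemma 3.1.** *There are a Hilbert space A and projections q_x^1, …, q_x^m on A such that q_x^j q_y^j = 0 for x ∼ y, and*

$$2\ \le\ S_x:=\sum_{j=1}^mq_x^j\ \le\ 40\qquad\text{for every }x.$$

*Proof.* Regarding ℂ^d as ℝ^{2d}, we may assume that the p_x are real. Tensoring with an identity matrix, we may take d arbitrarily large without changing r. Let O₁, …, O_m be independent Haar orthogonal matrices and put q_x^j = O_j p_x O_j^T. The orthogonality relations hold.

Fix x. The q_x^j are distributed as the range projections of independent d × k Gaussian matrices Γ_j, so we may realise them in that way. The matrix Γ = [Γ₁ ⋯ Γ_m] has size d × 9d, and k/d ≤ 1/9. Let η = 1/100. With probability tending to 1 as d → ∞, we have

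$$(\tfrac23-\eta)^2q_x^j\le d^{-1}\Gamma_j\Gamma_j^T\le(\tfrac43+\eta)^2q_x^j\quad\text{for all }j,$$

$$(2-\eta)^2\le d^{-1}\Gamma\Gamma^T\le(4+\eta)^2.$$

Since ΓΓ^T = Σ_j Γ_jΓ_j^T, these inequalities give

$$2<\frac{(2-\eta)^2}{(4/3+\eta)^2}\le S_x\le\frac{(4+\eta)^2}{(2/3-\eta)^2}<40.$$

There are finitely many vertices, so for large d some choice of the O_j works for all of them. ∎

**Lemma 3.2.** *There are operators R_x : A → A^m with ‖R_x‖² ≤ m and R_x\*R_y = −1 whenever x ∼ y.*

*Proof.* Define ι, V_x : A → A^m by

$$\iota a=m^{-1/2}(a,\dots,a),\qquad V_xa=m^{1/2}\big(q_x^jS_x^{-1}a\big)_{j=1}^m.$$

Then ι\*ι = ι\*V_x = 1 and V_x\*V_x = mS_x^{−1}. Also V_x\*V_y = 0 for x ∼ y. Put R_x = V_x − ι. For all x and y we have R_x\*R_y = V_x\*V_y − 1, which gives both claims. ∎

**Proposition 3.3.** *G has a partial colouring with O(r log r) colours that covers a subspace of relative dimension 3/4.*

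*Proof.* Put b = 3m and s = ⌈20 ln(bm)⌉. Let (E_x^i) be the s-fold concatenation of the partial colouring (q_x^j/40). It has sm colours and acts on A₀ = A^{⊗s}. Its hole Δ_x = (1 − S_x/40)^{⊗s} satisfies

$$\|\Delta_x\|\le(19/20)^s\le1/(bm).\tag{5}$$

Let A₁ = A^b ⊕ A^m. Let ι₁, …, ι_b : A → A₁ be the inclusions of the first b summands, and regard R_x as a map into the summand A^m. Put

$$T_x^{l,\pm}=\iota_l\pm R_x\qquad(1\le l\le b).$$

For x ∼ y and either sign, (T_x^{l,±})\* T_y^{l,±} = 1 + R_x\*R_y = 0. Moreover,

$$\tfrac12\sum_{l,\pm}T_x^{l,\pm}(T_x^{l,\pm})^*=1\oplus bR_xR_x^*.$$

On A₀ ⊗ A₁ consider the sm + 2b positive operators

$$E_x^i\otimes(1\oplus0),\qquad \Delta_x\otimes\tfrac12T_x^{l,\pm}(T_x^{l,\pm})^*.$$

Operators with the same label at adjacent vertices have product zero. With respect to the decomposition (A₀ ⊗ A^b) ⊕ (A₀ ⊗ A^m), the sum at x is

$$1\oplus\big(b\,\Delta_x\otimes R_xR_x^*\big).$$

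By (5) and Lemma 3.2, this is at most 1. So we have a partial colouring that covers A₀ ⊗ A^b, which has relative dimension b/(b+m) = 3/4. The number of colours is 9r(s+6) = O(r log r). ∎

## 4. Filling a hole of small trace

Dilating Proposition 3.3 directly to a sharp colouring would enlarge the space too much for Lemma 2.1. We therefore dilate it only inside a hole of small trace.

**Proposition 4.1.** *Suppose that G has a partial c-colouring (F_x^i) on H₁ covering a subspace W₁ with dim W₁ ≥ ¾ dim H₁. Then G has a sharp partial colouring with c + ⌈r ln(2rc)⌉ colours that covers at least half of its space.*

*Proof.* Put t = ⌈r ln(2rc)⌉. Let (P_x^j) be the t-fold concatenation of (p_x), acting on H₀ = (ℂ^d)^{⊗t}. Its holes are f_x = (1 − p_x)^{⊗t}. Set

$$H=H_0\otimes H_1,\qquad W=H_0\otimes W_1,\qquad M_x=f_xH_0\otimes H_1,\qquad D=\dim H.$$

All the M_x have the same dimension h = (d−k)^t dim H₁, which is a multiple of k. By (1), h ≤ D/(2rc).

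*Dilation.* On M_x put B_x^i = f_x ⊗ F_x^i for 1 ≤ i ≤ c, and B_x^0 = 1 − Σ_{i≥1} B_x^i. Naimark's isometry

$$M_x\to M_x^{\,c+1},\qquad v\mapsto\big((B_x^i)^{1/2}v\big)_{i=0}^c,$$

identifies M_x^{c+1} with M_x ⊕ N_x, where dim N_x = ch. Let Q_x^0, …, Q_x^c be the coordinate projections, regarded as operators on M_x ⊕ N_x.

Let π be the projection onto M_x. Then (πQ_x^i)(πQ_x^i)\* = B_x^i, so πQ_x^i and B_x^i have the same range. Thus

$$\operatorname{ran}Q_x^i\subseteq\operatorname{ran}B_x^i\oplus N_x.\tag{6}$$

Since B_x^0 vanishes on f_xH₀ ⊗ W₁, the projection Q_x^1 + ⋯ + Q_x^c is the identity on that subspace.

*Placing the spaces N_x.* Let H′ = ℂ^d ⊗ ℂ^{ch/k}. Identify N_x unitarily with the range of p_x ⊗ 1 in H′, which also has dimension ch. Then N_x ⊥ N_y for x ∼ y, and

$$\dim H'=rch\le D/2.$$

On H ⊕ H′ consider the projections P_x^j ⊗ 1 for 1 ≤ j ≤ t and Q_x^i for 1 ≤ i ≤ c, all extended by zero. For fixed x they are mutually orthogonal, because the first family is supported on H ⊖ M_x and the second on M_x ⊕ N_x.

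Let x ∼ y. We have P_x^j P_y^j = 0. We also have B_x^i B_y^i = f_x f_y ⊗ F_x^i F_y^i = 0 as operators on H. Together with N_x ⊥ N_y and (6), this gives Q_x^i Q_y^i = 0. So these projections form a sharp partial colouring.

Their sum at x is the identity on both (1 − f_x)H₀ ⊗ W₁ and f_xH₀ ⊗ W₁. Hence W is covered. Finally,

$$\dim W\ge\tfrac34D\ge\tfrac12\dim(H\oplus H').\qquad∎$$

**Proof of Theorem A.** The lower bound is from [MR]. For the upper bound put r = ⌊ξ_f(G)⌋ + 9, so that r ≥ 9 and ξ_f(G) < r ≤ 10ξ_f(G). Choose a d/k-representation with d ≤ rk, and pad it with zeros so that d = rk.

Proposition 3.3 gives a partial colouring with c = O(r log r) colours covering three quarters of its space. Proposition 4.1 and Lemma 2.1 then give

$$\chi_q(G)\le2\big(c+\lceil r\ln(2rc)\rceil\big)+2=O(r\log r).$$

All implied constants are absolute. ∎

## 5. Consequences

**Proof of Corollary B.** The upper bounds follow from Theorem A and ξ_f ≤ χ_f. The complement of KG(a,b) has Lovász number a/b [Lo79], which gives the lower bound. ∎

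An *entanglement-assisted homomorphism* G → G′ consists of positive semidefinite matrices ρ ≠ 0 and ρ_x^u, for x ∈ V(G) and u ∈ V(G′), such that

$$\sum_u\rho_x^u=\rho\ \text{ for all }x,\qquad\rho_x^u\rho_y^v=0\ \text{ whenever }x\sim y\text{ and }u\not\sim v.$$

The last condition includes the case u = v. The number χ\*(G) is the least c for which there is such a homomorphism G → K_c. A quantum colouring is an example with ρ = 1, so χ\* ≤ χ_q.

We need the following elementary monotonicity property. It was left open by Li and Zuiddam [LZ]; see also [MD].

**Lemma 5.1.** *If there is an entanglement-assisted homomorphism G → G′, then ξ_f(G) ≤ ξ_f(G′). In particular ξ_f ≤ χ\*.*

*Proof.* Restricting to the range of ρ, assume that ρ is invertible on ℂ^h. Let (p_u) be a d/k-representation of G′, and put

$$L_x=\sum_u\operatorname{ran}\rho_x^u\otimes\operatorname{ran}p_u\ \subseteq\ \mathbb C^h\otimes\mathbb C^d.$$

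Then L_x ⊥ L_y for x ∼ y.

For fixed x, the ranges of the ρ_x^u span ℂ^h. Choose a basis a₁, …, a_h with each a_j in the range of some ρ_x^{u_j}. The subspaces a_j ⊗ ran p_{u_j} are linearly independent, so dim L_x ≥ hk. Passing to subspaces of dimension hk gives an hd/hk-representation of G. ∎

**Proof of Corollary C.** We have ξ_f ≤ χ\* ≤ χ_q, so the first assertion follows from Theorem A. Projective rank is multiplicative under the OR-product [CMRSSW]. Writing ξ = ξ_f(G), we obtain

$$\xi^n\le\chi^*(G^{\vee n})\le\chi_q(G^{\vee n})\le C\xi^n\log(2\xi^n).$$

Take n-th roots. ∎

## 6. Borsuk graphs

This section is independent of Sections 2–5. As in the Kirchberg–Rørdam reduction [KR] used in [TW], noncommutative coefficients remove the obstruction to extending a map over one more dimension. Here each dimension costs a factor M₄.

### 6.1. Four colours suffice

Let K be a finite simplicial complex with a simplicial involution τ. A *colouring of (K,τ) in dimension d* assigns to each vertex v a PVM (E_v^1, …, E_v^4) on ℂ^d, with E_u^a E_{τv}^a = 0 whenever u and v lie in a common simplex. A continuous map f : Sⁿ → |K| is *odd* if f(−x) = τf(x).

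**Lemma 6.1.** *Let n ≥ 2. Suppose that (K,τ) is simply connected, has a colouring in dimension d, and receives an odd map f from Sⁿ. Then some finite simply connected complex (K′,τ) has a colouring in dimension 4d and receives an odd map from S^{n+1}.*

*Proof.* **The complex.** For a commutative unital \*-subalgebra 𝒜 ⊆ M₄, define a complex K^𝒜 as follows. Its vertices are the PVMs (P(v)) in 𝒜 indexed by the vertices v of K. A set {P₀, …, P_s} is a simplex if

$$P_0(v_0)\cdots P_s(v_s)\ne0\quad\Longrightarrow\quad\{v_0,\dots,v_s\}\text{ is a simplex of }K.$$

This is a simplicial version of the measurement graphs of [MR]. The definition gives K^𝒜 ∩ K^ℬ = K^{𝒜∩ℬ}. The involution acts by (τP)(v) = P(τv).

Suppose that 𝒜 has l minimal projections. A vertex of K^𝒜 is then an l-tuple of vertices of K, and a set of tuples is a simplex exactly when it is one in each coordinate.

The coordinate maps give a homotopy equivalence |K^𝒜| → |K|^l. To see this, view points of a complex as probability measures supported on simplices. The map takes a measure to its marginals, and the product measure is a right inverse. A measure and the product of its marginals lie in a common simplex, so linear interpolation supplies the remaining homotopy.

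Let X, Y, Z be the Pauli matrices, and consider the Mermin–Peres square [Me]:

$$\begin{matrix}X\otimes1&1\otimes X&X\otimes X\\ 1\otimes Z&Z\otimes1&Z\otimes Z\\ X\otimes Z&Z\otimes X&Y\otimes Y\end{matrix}$$

Call its rows and columns *lines*. The entries of each line commute. Their product is 1, except in the last column, where it is −1.

Let K′ be the union of the complexes K^𝒜 over the six algebras generated by the lines. These complexes and all their intersections are simply connected, and they all contain K^{ℂ1} = K. By van Kampen's theorem, K′ is simply connected. We may therefore identify π_n(K′) with the set of free homotopy classes of maps Sⁿ → |K′|.

**The colouring.** For a vertex P of K′, put Ẽ_P^a = Σ_v P(v) ⊗ E_v^a. This is a PVM in dimension 4d. If P and Q lie in a common simplex, then

$$\tilde E_P^a\,\tilde E_{\tau Q}^a=\sum_{u,v}P(u)Q(v)\otimes E_u^aE_{\tau v}^a=0.$$

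**The odd map.** Fix a vertex o of K. Let q be a projection in one of the six algebras. Define j_q : K → K′ by sending v to the PVM qδ_v + (1−q)δ_o, and put

$$\mu(q)=[\,j_q\circ f\,]\in\pi_n(K').$$

Take any of the six algebras that contains q. The coordinate of j_q at a minimal projection e is the identity if e ≤ q, and is constant otherwise. Since f is odd and the antipodal map has degree ε = (−1)^{n+1}, the product description gives

$$\mu(q)=\sum_{e\le q}\mu(e),\qquad\tau_*\mu(q)=\varepsilon\mu(q).\tag{7}$$

Let M be the subgroup generated by all the μ(q). For an entry s of the square put q_s = (1−s)/2.

In a line with product 1, each minimal projection lies under an even number of the three projections q_s. In the last column it lies under an odd number. By (7), the sum of the μ(q_s) along a line is therefore 0 modulo 2M for five lines, and μ(1) modulo 2M for the sixth. Each entry belongs to two lines, so the six sums add up to 0 modulo 2M. Hence

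$$\mu(1)=2\beta\quad\text{for some }\beta\in M,\qquad\text{and }\ \tau_*\beta=\varepsilon\beta.$$

The map j₁ ∘ f is odd and represents 2β. Choose a closed disc D inside an open hemisphere. Alter the map on D, relative to the boundary, so as to add −β to its class. Alter it on −D so that it stays odd. The second alteration is the first one composed with the antipodal map and with τ, so it adds −ετ_\*β = −β.

The resulting odd map is null-homotopic. It extends over the upper hemisphere of S^{n+1}, and then by symmetry to an odd map S^{n+1} → |K′|. ∎

To start the induction, let K₀ be a centrally symmetric triangulation of S² in which adjacent vertices are at distance less than 2/3. Let τ be the antipodal map. Colour each vertex v by a nearest vertex a of an inscribed regular tetrahedron, so that ⟨v,a⟩ ≥ 1/3. If u and −v both have colour a, then |u − v| ≥ ⟨u − v, a⟩ ≥ 2/3. So (K₀,τ) has a colouring in dimension 1.

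Applying Lemma 6.1 a total of n − 2 times gives an odd map f : Sⁿ → |K|, where (K,τ) has a colouring (E_v^a) in dimension 4^{n−2}. By the Lebesgue number lemma, for all small δ the map f sends the open δ-ball about each x into the open star of some vertex v(x).

Suppose that |x + y| < δ. Then f(x) lies in the open star of v(x), and f(−x) lies in the open star of v(y). Thus v(x) and τv(y) lie in a common simplex, and so E_{v(x)}^a E_{v(y)}^a = 0. Hence x ↦ (E_{v(x)}^a) is a quantum 4-colouring of B(n,δ).

### 6.2. Three colours do not suffice

Suppose that (P_x^j), with j ∈ ℤ/3, is a quantum 3-colouring of B(n,δ), where n ≥ 2.

First, the PVMs at adjacent vertices x, y commute, as observed by Ji [Ji]. Indeed, for i ≠ k we have P_x^i P_y^j P_x^k = 0. This is immediate if j ∈ {i,k}, and otherwise follows by writing P_y^j = 1 − P_y^i − P_y^k.

Put ω = e^{2πi/3} and U_x = Σ_j ω^j P_x^j. For x ∼ y, the unitary U_xU_y\* has spectrum in {ω, ω^{−1}}. So it equals exp(2πiD_{xy}/3) for a unique self-adjoint unitary D_{xy}, and D_{yx} = −D_{xy}. Define u_{xy}(t) = exp(itD_{xy}) for t ∈ ℝ. Then u_{yx} = u_{xy}^{−1}, and

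$$u_{xy}(0)=1,\quad u_{xy}(\tfrac{2\pi}3)=U_xU_y^*,\quad u_{xy}(-\tfrac{2\pi}3)=U_x^*U_y,\quad u_{xy}(\pi)=-1.$$

If x ∼ y ∼ z, then u_{xy}u_{yz} has the form ae^{2it} + b + ce^{−2it} with matrix coefficients. It is therefore determined by its values at 0 and ±2π/3. These values are 1, U_xU_z\* and U_x\*U_z. So

$$h_{xz}:=u_{xy}u_{yz}$$

does not depend on the common neighbour y. Note that h_{xz}(0) = h_{xz}(π) = 1 and h_{zx} = h_{xz}^{−1}.

Take a centrally symmetric triangulation of Sⁿ of mesh less than δ. The vertices x, x′, x″ of any triangle have the common neighbour −x in B(n,δ). Hence h_{xx′}h_{x′x″} = h_{xx″}.

Since Sⁿ is simply connected, the product of the h's along an edge path from a fixed vertex to x depends only on x. Call it g_x. Then h_{xz} = g_x^{−1}g_z on each edge of the triangulation, and g_x(0) = g_x(π) = 1. Put

$$w_x=g_x\,u_{x,-x}\,g_{-x}^{-1}.$$

For an edge xz of the triangulation, computing h_{xz} through −z and h_{−x,−z} through x gives

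$$h_{xz}\,u_{z,-z}=u_{x,-z}=u_{x,-x}\,h_{-x,-z}.$$

This says that w_x = w_z. So w_x = w is independent of x.

We also have w_{−x} = w_x^{−1}, so w(t)² = 1 for all t. The trace of w(t) is thus a continuous integer-valued function of t, and hence constant. But w(0) = 1 and w(π) = −1. This contradiction completes the proof of Theorem D. ∎
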